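\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\blacksquare$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:~~}}{\hfill$\blacksquare$\medskip}
\newcommand{\poly}{{\rm poly}}
\newcommand{\E}{{\rm E}}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\begin{document}

\title{A simple algorithm for the noise sensitivity\\ of a monotone Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{noise sensitivity} $NS_\delta[f]$ of a function $f:\{0,1\}^n\to\{0,1\}$ measures how often its value changes when each input bit is flipped with probability $\delta$. Rubinfeld and Vasilyan showed that, for monotone $f$, it can be approximated to within a factor of $(1\pm\epsilon)$ with $O\left(\frac{\sqrt n\,\delta\log^{1.5}n}{NS_\delta[f]\,\epsilon^3}\right)$ expected queries, provided that $1/n\le\delta\le 1/(\sqrt n\log n)$ and $NS_\delta[f]\ge 1/n^{C}$.

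We give a self-contained proof of their theorem that takes about a page. It rests on a test that makes $O(\log n)$ queries and accepts with probability \emph{exactly} $NS_\delta[f]/(\sqrt n\,\delta)$. The proof also lowers the query complexity to $O\left(\frac{\sqrt n\,\delta\log n}{NS_\delta[f]\,\epsilon^2}\right)$, and this bound holds for all non-constant monotone $f$ and all $0<\delta\le1/2$.
\end{abstract}

\section{Introduction}

Let $x$ be a uniformly random point of $\{0,1\}^n$, and obtain $z$ by flipping the bits of $x$ independently, each with probability $\delta\in(0,1/2]$. The noise sensitivity of $f:\{0,1\}^n\to\{0,1\}$ is
\[
NS_\delta[f]=\Pr[f(x)\ne f(z)].
\]
The notion comes from the work of Benjamini, Kalai and Schramm \cite{BKS}. See \cite{OD} for its uses in learning, hardness of approximation and social choice.

Given oracle access to $f$, one can approximate $NS_\delta[f]$ to within a factor of $(1\pm\epsilon)$ by drawing $O(1/(NS_\delta[f]\epsilon^2))$ pairs $(x,z)$. For monotone functions, direct sampling can often be beaten. This was shown in \cite{RRSW,RRSSW} for the total influence $I[f]$, the expected number of indices $i$ such that flipping $x_i$ changes $f(x)$. Rubinfeld and Vasilyan \cite{RV} then showed it for noise sensitivity. Their main theorem \cite[Theorem 1]{RV} assumes that $f$ is monotone, that $1/n\le\delta\le1/(\sqrt n\log n)$, and that $NS_\delta[f]\ge1/n^C$ for a constant $C$. It gives a polynomial-time algorithm that outputs a $(1\pm\epsilon)$-approximation with probability at least $2/3$ and makes
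\[
O\left(\frac{\sqrt n\,\delta\log^{1.5}n}{NS_\delta[f]\,\epsilon^3}\right)
\]
queries in expectation. Theirs is the only earlier proof of this theorem that we know of. The purpose of this paper is to give a simpler one.

\subsection{Results}

We prove the theorem of \cite{RV} in the following stronger form.

\begin{theorem}\label{main}
Let $n\ge2$, $0<\delta\le1/2$ and $0<\epsilon\le1$. There is an algorithm that, given oracle access to a non-constant monotone $f:\{0,1\}^n\to\{0,1\}$, outputs a number between $(1-\epsilon)NS_\delta[f]$ and $(1+\epsilon)NS_\delta[f]$ with probability at least $2/3$. Its expected number of queries is
\[
O\left(\frac{\sqrt n\,\delta\log n}{NS_\delta[f]\,\epsilon^2}\right).
\]
Under the promise that $NS_\delta[f]\ge1/n^C$ for a constant $C$, it can be made to run in time $\poly(n)/\epsilon^2$.
\end{theorem}

\noindent\textbf{Remark:} The run-time in \cite{RV} is stated as polynomial in $n$, with the dependence on $\epsilon$ left implicit. That algorithm also performs $\Omega(1/\epsilon^2)$ iterations.

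\subsection{Algorithm overview}\label{overview}

An edge of the hypercube is \emph{influential} if $f$ differs on its two endpoints. Our test finds an influential edge, moves it by some noise, and checks whether it is still influential.

\algbox{
\textbf{Algorithm $\mathcal T$} (given $\delta$ and oracle access to a non-constant monotone $f$)
\begin{enumerate}[noitemsep,topsep=3pt]
\item Form a path from $0^n$ to $1^n$ by changing the bits from $0$ to $1$ in a uniformly random order.
\item Use binary search to find the influential edge $e$ on this path. Let $i$ be the index in which its endpoints differ, and let $k$ be the number of ones in its lower endpoint.
\item Continue with probability $\rho_k=\sqrt n\binom{n-1}{k}/2^{n-1}$. Otherwise reject.
\item Independently for each index $j<i$, with probability $\delta$ flip bit $j$ in both endpoints of $e$. Accept if the resulting edge is influential, and reject otherwise.
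\end{enumerate}}

We show that $\mathcal T$ accepts with probability $NS_\delta[f]/(\sqrt n\,\delta)$, for two reasons. First, every influential edge is equally likely to reach Step 4, because $\rho_k$ cancels the preference of the path for edges in small layers. Second, $NS_\delta[f]$ equals $\delta I[f]$ times the probability that a uniformly random influential edge passes Step 4. It then remains to estimate the bias of a coin.

\algbox{
\textbf{Algorithm for estimating noise sensitivity} (given $\delta$, $\epsilon$ and oracle access to $f$)
\begin{enumerate}[noitemsep,topsep=3pt]
\item Run $\mathcal T$ with fresh randomness until it has accepted $r=\lceil16/\epsilon^2\rceil$ times.
\item Return $\sqrt n\,\delta\cdot r/N$, where $N$ is the total number of runs.
\end{enumerate}}

The algorithm in \cite{RV} also finds influential edges by binary search on a monotone path, and it also treats $NS_\delta[f]$ as roughly $\delta I[f]$ times a conditional probability. We take both ideas from there. However, \cite{RV} views the noise as a descending path followed by an ascending one, and samples these paths conditioned on the first crossing a given edge. That distribution is only approximated. The analysis therefore needs two bad events, a continuity lemma for binomial coefficients, a sampler for path lengths, a sampler for paths, and a separate treatment of small $\epsilon$. It also calls the influence estimator of \cite{RRSW}. We need none of these, since Step 4 involves no conditioning and $I[f]$ is never estimated.

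The other ingredients are known as well, and our contribution is to combine them into an exact test. The identity behind Step 4 (Lemma \ref{identity}) is a variant of Chatterjee's covariance formula \cite[Lemma 2.3]{Cha}. It is also a discrete form of the dynamical Margulis--Russo formula, for which see \cite[Section 3]{TV} and the related computation in \cite{KKM}. The count of paths through an edge is the one in Lubell's proof of Sperner's theorem \cite{Lub}. Already \cite{RRSW} exploits the fact that a monotone path has at most one influential edge, and both \cite{RRSW} and \cite{RV} use the classical rule of sampling until a fixed number of successes. We prove everything that we use, apart from the inequalities of Markov and Chebyshev.

\subsection{Possibilities of improvement?}

For the influence, \cite{RRSSW} uses a chain decomposition of the hypercube to obtain an $\epsilon^{-2}$ dependence with no logarithmic factor, under a much weaker lower bound on $I[f]$ than \cite{RRSW} requires. Section 1.4 of \cite{RV} raises the prospect of similar gains for noise sensitivity. Theorem \ref{main} achieves them, except for one factor of $\log n$. In Appendix \ref{app} we show that this factor cannot be removed from Theorem \ref{main} when $\delta=1/n$. The appendix plays no part in the proof of the theorem.

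\section{Preliminaries}

\subsection{Definitions}

\begin{definition}
We write $x\preceq y$ if $x_j\le y_j$ for all $j$, and call $f$ \textbf{monotone} if $f(x)\le f(y)$ whenever $x\preceq y$. The \textbf{level} of a point is its number of ones.
\end{definition}

\begin{definition}
An \textbf{edge in direction $i$} is a pair of points that differ only in bit $i$. Its \textbf{lower} endpoint has this bit equal to $0$, and its \textbf{upper} endpoint has it equal to $1$. The set of influential edges is denoted by $E_I$.
\end{definition}

\begin{definition}
A \textbf{noisy copy} of an edge $e$ in direction $i$ is the random edge formed in Step 4 of $\mathcal T$: each bit $j<i$ is independently flipped, in both endpoints at once, with probability $\delta$. We write $s_e$ for the probability that a noisy copy of $e$ is influential.
\end{definition}

\subsection{A bound for $\rho_k$}

The following standard estimate shows that Step 3 of $\mathcal T$ is well defined.

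\begin{observation}
For all $0\le k\le n-1$ we have $\binom{n-1}{k}/2^{n-1}\le1/\sqrt n$, that is, $\rho_k\le1$.
\end{observation}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. For either parity of $n$, the maximum of the left side over $k$ is $\binom{2m}{m}/4^m=\prod_{j=1}^m\frac{2j-1}{2j}$. Its square is at most $\prod_{j=1}^m\left(\frac{2j-1}{2j}\cdot\frac{2j}{2j+1}\right)=\frac1{2m+1}\le\frac1n$.
\end{proof}

\section{Analysis of the algorithm}

Throughout this section $f$ is monotone and non-constant. In particular, $f(0^n)=0$ and $f(1^n)=1$, and hence $NS_\delta[f]>0$.

\subsection{Noise sensitivity as a sum over influential edges}

We apply the noise one bit at a time and compute the contribution of each bit.

\begin{lemma}\label{identity}
We have
\[
NS_\delta[f]=\frac{\delta}{2^{n-1}}\sum_{e\in E_I}s_e.
\]
\end{lemma}

\begin{proof}
Draw $(x,z)$ as in the definition of noise sensitivity, and set
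\[
y^i=(z_1,\dots,z_i,x_{i+1},\dots,x_n),\qquad
\Delta_i=\bigl(f(x)-f(y^i)\bigr)^2-\bigl(f(x)-f(y^{i-1})\bigr)^2 .
\]
Since $y^0=x$ and $y^n=z$, the sum of the $\Delta_i$ telescopes to $(f(x)-f(z))^2$. Thus $NS_\delta[f]=\sum_{i=1}^n\E[\Delta_i]$.

Fix $i$, and let $e$ and $e'$ be the edges in direction $i$ through $x$ and $y^{i-1}$ respectively. Then $e$ is uniform among the $2^{n-1}$ edges in this direction, $e'$ is a noisy copy of $e$, and the pair $(e,e')$ is independent of $(x_i,z_i)$. Let $a_0,a_1$ be the values of $f$ on the lower and upper endpoints of $e$, and let $b_0,b_1$ be those for $e'$. In this notation, $\Delta_i=(a_{x_i}-b_{z_i})^2-(a_{x_i}-b_{x_i})^2$. This vanishes unless $(x_i,z_i)$ is $(0,1)$ or $(1,0)$, and each of these cases has probability $\delta/2$. Therefore
\begin{align*}
\E[\Delta_i\mid e,e']
&=\frac\delta2\Bigl((a_0-b_1)^2-(a_0-b_0)^2+(a_1-b_0)^2-(a_1-b_1)^2\Bigr)\\
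&=\delta\,(a_1-a_0)(b_1-b_0).
\end{align*}
By monotonicity, $(a_1-a_0)(b_1-b_0)$ is $1$ if both edges are influential, and $0$ otherwise. So $\E[\Delta_i]$ is $\delta/2^{n-1}$ times the sum of $s_e$ over the influential edges in direction $i$. Summing over $i$ gives the lemma.
\end{proof}

\subsection{The acceptance probability of the test}

\begin{lemma}\label{test}
Algorithm $\mathcal T$ makes at most $\lceil\log_2n\rceil+2$ queries, and accepts with probability
\[
p=\frac{NS_\delta[f]}{\sqrt n\,\delta}.
\]
\end{lemma}

\begin{proof}
Along the path, $f$ goes from $0$ to $1$ and never decreases. So exactly one of the $n$ edges of the path is influential, and binary search finds it with at most $\lceil\log_2 n\rceil$ queries. Step 4 makes two more.

Fix $e\in E_I$, with direction $i$ and lower endpoint at level $k$. Step 2 finds $e$ exactly when the path contains $e$. This happens when the random order begins with the $k$ ones of the lower endpoint, followed by $i$, which has probability
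\[
\frac{k!\,(n-1-k)!}{n!}=\frac1{n\binom{n-1}{k}}.
\]
Multiplying by $\rho_k$, we see that $\mathcal T$ reaches Step 4 with the edge $e$ with probability $1/(\sqrt n\,2^{n-1})$. It then accepts with probability $s_e$. Summing over $e$ and using Lemma \ref{identity},
\[
p=\frac1{\sqrt n\,2^{n-1}}\sum_{e\in E_I}s_e=\frac{NS_\delta[f]}{\sqrt n\,\delta},
\]
as claimed.
\end{proof}

\subsection{The noise sensitivity estimation algorithm}

\begin{proofof}{Theorem \ref{main}}
The number of runs $N$ is a sum of $r$ independent geometric random variables, each with mean $1/p$ and variance at most $1/p^2$. Hence $Y=pN/r$ has mean $1$ and variance at most $1/r\le\epsilon^2/16$. By Chebyshev's inequality, $|Y-1|\le\epsilon/2$ with probability at least $3/4$. In that case $Y\ge1/2$, and so $|1/Y-1|\le\epsilon$. By Lemma \ref{test} the output equals $NS_\delta[f]/Y$, which proves correctness.

Each run makes $O(\log n)$ queries, and
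\[
\E[N]=\frac rp=O\left(\frac{\sqrt n\,\delta}{NS_\delta[f]\,\epsilon^2}\right).
\]
This proves the bound on the number of queries.

Finally, each run takes expected time polynomial in $n$.\footnote{As in \cite{RV}, we assume that coins of bias $\delta$ can be tossed. For Step 3, note that $\rho_k^2$ is a rational number with $O(n)$ bits. So the coin can be tossed exactly, in expected polynomial time, by comparing the binary digits of $\rho_k$ with fair random bits until they first differ.} If $NS_\delta[f]\ge1/n^C$, the total expected time is thus at most $\poly(n)/\epsilon^2$. Halting at twelve times this bound makes it a worst-case bound. By Markov's inequality, the success probability remains at least $3/4-1/12=2/3$.
\end{proofof}

\appendix

\section{The logarithmic factor is necessary}\label{app}

Without the factor $\log n$, Theorem \ref{main} would give $O(1)$ queries for constant $\epsilon$ whenever $NS_\delta[f]=\Omega(\sqrt n\,\delta)$. The next statement rules this out.

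\begin{proposition}
There is a constant $c>0$ such that the following holds for all large $n$, with $\delta=1/n$ and $\epsilon=c/3$. Suppose that, for every non-constant monotone $f$, an algorithm outputs a $(1\pm\epsilon)$-approximation of $NS_\delta[f]$ with probability at least $2/3$. Then it makes $\Omega(\log n)$ expected queries on some monotone $f$ with $NS_\delta[f]\ge c\sqrt n\,\delta$.
\end{proposition}

\begin{proof}
Let $J$ be the set of integers in $[n/2,\,n/2+\sqrt n]$, and fix $t\in J$. Consider two random functions $g$ and $h$, both equal to $0$ below level $t$ and to $1$ above it. On level $t$, the function $g$ equals one common fair random bit, while $h$ takes independent fair random values. Both are always monotone and non-constant.

For a fixed pair $(x,z)$, the events $g(x)\ne g(z)$ and $h(x)\ne h(z)$ have the same probability, unless $x$ and $z$ are distinct points of level $t$. In that case the probabilities are $0$ and $1/2$. Counting only the outcomes in which the noise flips a single one and a single zero, this case has probability at least
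\[
2^{-n}\binom nt\cdot t(n-t)\,\delta^2(1-\delta)^{n-2}\ge\frac{2c}{\sqrt n}
\]
for an absolute constant $c>0$, by Stirling's formula. Hence there are outcomes $g_t$ and $h_t$ with $NS_\delta[h_t]-NS_\delta[g_t]\ge c/\sqrt n=c\sqrt n\,\delta$. Both noise sensitivities are at most $1/\sqrt n$, because $p\le1$ in Lemma \ref{test}. So no output is correct for both functions. Since they agree outside level $t$, the algorithm run on $h_t$ must query level $t$ with probability at least $1/3$.

Let $q=\lfloor\frac14\log_2n\rfloor$. Once the random bits of the algorithm are fixed, its first $q$ queries come from a decision tree with fewer than $2^q\le n^{1/4}$ query nodes, and this tree does not depend on $t$. By averaging over $J$, there is a $t$ for which the tree contains a point of level $t$ with probability at most $n^{1/4}/|J|=o(1)$. On $h_t$, the algorithm then makes more than $q$ queries with probability at least $1/3-o(1)$.
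\end{proof}

\end{document}
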